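\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{construction}{Construction}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\fg{{\mathfrak g}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Sphere fibrations, Dynkin diagrams and flag bundles}
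\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smooth $\P^1$-fibrations of a projective variety define a finite Dynkin diagram and make the variety a flag bundle. We extend both statements to spaces with no complex structure. Arbitrary oriented $2$-sphere fibrations on a finite complex generate a finite root system, and the complex has the rational cohomology ring of a flag bundle; if it is simply connected, it has the rational homotopy type of one. We then characterize differentiable flag bundles by a first order condition on their sphere fibrations. As an application, every almost complex manifold with pseudoholomorphic $\P^1$-fibrations is a flag bundle. An example shows that the topological statement fails for integral homotopy types.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The problem of recovering a semisimple group from the rational curves on a manifold arises from the conjecture of Campana and Peternell \cite{CP} that Fano manifolds with nef tangent bundle are homogeneous. With this motivation, Mu\~noz, Occhetta, Sol\'a Conde and Watanabe \cite{MOSW} introduced {\it FT-manifolds}, the Fano manifolds with nef tangent bundle whose elementary contractions $\pi_1,\dots,\pi_n$ are smooth $\P^1$-fibrations. Let $\alpha_i$ be the relative anticanonical class of $\pi_i$ and $\Gamma_i$ the class of its fibers. Their main theorem says that the Dynkin diagram of the matrix $(\alpha_i\cdot\Gamma_j)$ is {\it finite}, that is, it is the diagram of a semisimple group $G$.

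This result has since been strengthened several times. Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski \cite{OSWW} removed the nefness assumption and identified the manifold with the complete flag manifold $G/B$, and the Fano assumption was removed in \cite{OSW}. The most general version known to us is due to Grojnowski and Shepherd-Barron \cite{GS}: any set of $\P^1$-fibrations on a flat projective scheme has a finite diagram and makes the scheme a $G/B$-bundle. In related work, Watanabe \cite{Wa} has characterized $G/B$ among Fano manifolds by its homotopy type, and a proof of the Campana--Peternell conjecture appears in a preprint of Jiang and Li \cite{JL}.

All these results start from a projective variety or scheme. In this paper we show that neither the finiteness of the diagram nor the flag bundle structure requires a complex structure.

We begin with topology. An oriented fibration $\pi_i:X\to X_i$ with fibers homotopy equivalent to $S^2$ has a fiber class $\Gamma_i\in H_2(X;\Q)$ and a canonical class $\alpha_i\in H^2(X;\Q)$ with $\alpha_i\cdot\Gamma_i=2$ (Lemma \ref{lem:root}). Hence it defines a reflection $C\mapsto C-(\alpha_i\cdot C)\Gamma_i$ of $H_2(X;\Q)$. Our first result assumes no positivity, and no relation among the fibrations.

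\begin{theorem}\label{thm:top}
Let $X$ be a connected CW complex with $\dim_\Q H^*(X;\Q)<\infty$, and let $\pi_1,\dots,\pi_n$ be oriented $S^2$-fibrations with total space $X$.
\begin{enumerate}
\item The orbits of $\Gamma_1,\dots,\Gamma_n$ under the group generated by the associated reflections form a finite, possibly nonreduced, root system $\Phi$.
\end{enumerate}
Let $G$ be a semisimple group whose simple coroots are a base of $\Phi$, with maximal torus $T$ and Weyl group $W$, and set $S=H^*(BT;\Q)$.
\begin{enumerate}
\setcounter{enumi}{1}
\item $X$ has the rational cohomology ring of a $G/B$-bundle: there is a graded $S^W$-algebra $A$ such that $H^*(X;\Q)\cong S\otimes_{S^W}A$. In particular the Poincar\'e polynomial of $G/B$ divides that of $X$.
\item If $X$ is simply connected, then it has the rational homotopy type of a $G/B$-bundle: its rationalization is the homotopy pull-back of $BT_\Q\to BG_\Q$ along a map $Y\to BG_\Q$.
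\end{enumerate}
\end{theorem}

To obtain an actual flag bundle we pass to smooth manifolds. A {\it conformal $S^2$-bundle} is a smooth $S^2$-bundle $\pi_i:X\to X_i$ with a smooth complex structure on its vertical tangent bundle. We denote by $L_i\subset T_X\otimes\C$ the line bundle of vertical vectors of type $(1,0)$, as well as its sheaf of smooth sections.

\begin{definition}
An {\it FT-system} on a connected smooth manifold $X$ is a family of conformal $S^2$-bundles $\pi_1,\dots,\pi_n$, no two of which have the same fibers, such that
\begin{equation}\label{eq:chev}
[\ol L_i,L_j]\subset \ol L_i+L_j\qquad\text{for all }i,j.
\end{equation}
\end{definition}

Condition \eqref{eq:chev} is automatic for $i=j$. For $i\neq j$ it is the Chevalley relation $[f_i,e_j]=0$, imposed on line fields instead of vector fields.

\begin{theorem}\label{thm:smooth}
The matrix $(\alpha_i\cdot\Gamma_j)$ of an FT-system is a generalized Cartan matrix, and every component of its Dynkin diagram is finite or affine. The following are equivalent:
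\begin{enumerate}
\item[(a)] the classes $\Gamma_i$ are linearly independent;
\item[(b)] the Dynkin diagram is finite;
\item[(c)] there is a smooth bundle $X\to Y$ with fiber $G/B$ and structure group $G$, for a complex semisimple adjoint group $G$, such that the conformal bundles $\pi_i$ are the fiberwise elementary contractions.
\end{enumerate}
Conversely, the fiberwise elementary contractions of every such bundle form an FT-system.
\end{theorem}

Here $X$ need not be compact, and the complex structure of the fibers of $X\to Y$ is part of the conclusion. For pseudoholomorphic fibrations both \eqref{eq:chev} and (a) turn out to be automatic:

\begin{theorem}\label{thm:ac}
Let $X$ be a connected almost complex manifold, and let $\pi_i:X\to X_i$, $i=1,\dots,n$, be pseudoholomorphic smooth $S^2$-bundles over almost complex manifolds, no two of which have the same fibers. Then their Dynkin diagram is finite, and there is a pseudoholomorphic smooth bundle $X\to Y$ whose fibers are integrable and biholomorphic to the corresponding $G/B$. The $\pi_i$ are its fiberwise elementary contractions.
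\end{theorem}

The prototype of this integrability statement is McKay's theorem on dual almost complex structures on $4$-manifolds \cite{Mc}; see also \cite{Si}.

It is natural to ask whether the word ``rational'' can be removed from Theorem \ref{thm:top}(3), or condition \eqref{eq:chev} from Theorem \ref{thm:smooth}. Neither is possible, even for projective manifolds of the same dimension as $G/B$:

\begin{theorem}\label{thm:exotic}
There is a complex projective manifold of dimension $10$ with five smooth $S^2$-bundle structures, four of them algebraic, with Dynkin diagram $A_3\sqcup C_2$, which has the integral cohomology ring of the corresponding $G/B$ but is not homotopy equivalent to it.
\end{theorem}

The finiteness in Theorem \ref{thm:top} is proved in Section \ref{sec:dynkin} by counting reflecting hyperplanes. This idea comes from \cite{OSWW,GS}, where it is applied to the Hilbert and volume polynomials; we apply it to the last nonvanishing power map on $H^2$. The rest of Theorem \ref{thm:top} is proved in Section \ref{sec:rational}. The difficulty there is that no braid relations are available on $H^*(X;\Q)$, and we obtain them after a unipotent correction.

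Sections \ref{sec:chains} and \ref{sec:homog} contain the proofs of Theorems \ref{thm:smooth} and \ref{thm:ac}. The dimension of the locus of chains of spheres through a point is bounded below by topology and above by the Serre relations. The two bounds agree, and this produces a complex structure on the locus. We then prove that the locus is projective, and identify it by \cite{OSW}. Section \ref{sec:examples} contains the proof of Theorem \ref{thm:exotic} and examples with affine diagram. We do not classify FT-systems with affine diagram.

\section{Preliminaries}\label{sec:prelim}

Homology and cohomology have rational coefficients unless otherwise stated. Manifolds are Hausdorff, second countable and without boundary.

\subsection{Semisimple groups}\label{ssec:lie}

Let $G$ be a complex semisimple group with Cartan matrix $m_{ij}=\langle\alpha_i,\alpha_j^\vee\rangle$, and let $N=\dim G/B$ be the number of positive roots. By Serre's theorem \cite[Ch.~VI]{Se}, the Lie algebra $\fn$ with generators $e_i$ and relations
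\begin{equation}\label{eq:serre}
(\ad e_i)^{1-m_{ji}}e_j=0\qquad(i\neq j)
\end{equation}
is the sum of the positive root spaces. In particular $\dim\fn=N$.

Let $S$ be the symmetric algebra of the rational span of the roots, and let $D_i(f)=(f-s_if)/\alpha_i$ be the divided difference operators of \cite{BGG,D1}. The ring $S$ is free over $S^W$. Moreover, if $D$ is the composition of the $D_i$ along a reduced word of maximal length, then $(f,g)\mapsto D(fg)$ is a perfect $S^W$-valued pairing \cite{D1}. We record a standard consequence.

\begin{lemma}\label{lem:ideal}
If an ideal $I\subset S$ is stable under all the $D_i$, then the natural map $S\otimes_{S^W}(S/I)^W\to S/I$ is an isomorphism.
\end{lemma}

\begin{proof}
Take dual bases $b_k,b_k^*$ of $S$ over $S^W$. Every $f\in I$ equals $\sum D(fb_k^*)b_k$, and $D(fb_k^*)\in I^W$. Hence $I=SI^W$, while $(S/I)^W=S^W/I^W$.
\end{proof}

\subsection{Complete flag manifolds}\label{ssec:flags}

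The elementary contractions of $G/B$ are $\P^1$-bundles, and their matrix $(\alpha_i\cdot\Gamma_j)$ is the Cartan matrix of $G$. We have $H^1(G/B,T_{G/B})=0$ by \cite{Bo}, and the automorphisms preserving every extremal ray form the adjoint group of $G$ by \cite{D2}. We will use the following characterization.

\begin{theorem}[{\cite[Theorem A.1]{OSW}}]\label{thm:osw}
Let $O$ be a complex projective manifold of Picard number $n$. Suppose that it has $n$ extremal rays, generated by independent $K_O$-negative classes, whose contractions are smooth $\P^1$-fibrations. Then $O$ is a complete flag manifold.
\end{theorem}

\subsection{Orbits of vector fields}

An {\it orbit} of a family of smooth vector fields is the set of points reached from a given one by composing their flows. In the next statement distributions need not have constant rank.

\begin{theorem}[Sussmann \cite{Sus}]\label{thm:orbit}
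Every orbit is a connected injectively immersed submanifold. Its tangent spaces are given by the smallest distribution that contains the vector fields of the family and is invariant under their flows.
\end{theorem}

\section{The Dynkin diagram of a family of sphere fibrations}\label{sec:dynkin}

An {\it oriented $S^2$-fibration} is a Serre fibration $\pi:X\to Y$ of path connected spaces, whose fibers are homotopy equivalent to $S^2$, together with a monodromy invariant generator of their second integral homology group. Let $\Gamma\in H_2(X)$ be its image.

\begin{lemma}\label{lem:root}
There is a unique $\alpha\in H^2(X)$ with $\alpha\cdot\Gamma=2$ and $\alpha^2\in\pi^*H^4(Y)$. It is the image of an integral class, and $H^*(X)$ is free over $H^*(Y)$ with basis $1,\alpha$. For a smooth bundle, $\alpha$ is the Euler class of the vertical tangent bundle.
\end{lemma}

\begin{proof}
The Euler class of $\pi$ has degree three, so it is $2$-torsion. Hence $H^*(X)$ has a basis $1,a$ over $H^*(Y)$ with $a\cdot\Gamma=2$. If $a^2=ba+c$ with $b,c\in H^*(Y)$, then $\alpha=a-b/2$ is the only class with the required properties.

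The pull-back $X\times_YX\to X$ of $\pi$ has the diagonal section $\delta$, so its integral cohomology has a basis $1,u$ over $H^*(X;\Z)$, with $u$ of degree one on the fibers. Write $u^2=b'u+c'$. By uniqueness, $\alpha$ pulls back to $2u-b'$ under the other projection. Thus $\alpha=\delta^*(2u-b')$ is integral.

Finally, by Smale's theorem a smooth oriented $S^2$-bundle is the sphere bundle of an oriented vector bundle of rank three. The square of the vertical Euler class is the pull-back of its first Pontryagin class.
\end{proof}

For $a,b\in H^*(Y)$ set $s(a+b\alpha)=a-b\alpha$ and $\partial(a+b\alpha)=2b$. Then $s$ is a graded ring automorphism, $\partial=\pi^*\pi_*$, and
\begin{equation}\label{eq:leibniz}
s=1-\alpha\partial,\qquad \partial(uv)=\partial(u)v+s(u)\partial(v),\qquad \partial\lambda=\lambda\cdot\Gamma\quad(\lambda\in H^2(X)).
\end{equation}
The transpose of $s$ on $H_2(X)$ is the reflection $C\mapsto C-(\alpha\cdot C)\Gamma$.

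\begin{notation}
Given oriented $S^2$-fibrations $\pi_i:X\to X_i$, $i=1,\dots,n$, we write $\Gamma_i,\alpha_i,s_i,\partial_i$ for the objects just defined. The {\it Cartan matrix} $M$ has entries $m_{ij}=\alpha_i\cdot\Gamma_j$. Let $E\subset H_2(X)$ be the span of the $\Gamma_i$, let $W\subset\GL(E)$ be generated by the transposes of the $s_i$, and set $\Phi=\bigcup_iW\Gamma_i$.
\end{notation}

\begin{proposition}\label{prop:finite}
Assume that $H^k(X)=0$ for $k>m$. Then $W$ is finite, and $\Phi$ is a root system in $E$ with Weyl group $W$. The number $N$ of reflections in $W$ satisfies $2N\le m$.
\end{proposition}

\begin{proof}
Let $d\le m/2$ be the largest integer such that some product of $d$ classes of $H^2(X)$ is nonzero. By polarization there is $z\in H_{2d}(X)$ such that the polynomial function $P(\lambda)=\lambda^d\cdot z$ on $H^2(X)$ is nonzero.

Suppose that $\lambda\cdot\Gamma_i=0$. Then $\lambda^d\in\pi_i^*H^*(X_i)$. Since $\alpha_i\lambda^d=0$ by the maximality of $d$, Lemma \ref{lem:root} gives $\lambda^d=0$. As the $s_j$ are ring automorphisms, it follows that $P$ vanishes on the hyperplane $\beta^\perp$ for every $\beta\in\Phi$. Hence $\Phi$ lies on at most $d$ lines.

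By integrality, $W$ preserves the lattice $\sum\Z\Gamma_i$. It therefore permutes the finitely many primitive lattice vectors on the lines through elements of $\Phi$. These span $E$, so $W$ and $\Phi$ are finite. For $\beta=w\Gamma_i$ the linear form $\alpha_i\circ w^{-1}$ is integral on $\Phi$, takes the value $2$ on $\beta$, and defines a reflection preserving $\Phi$. Thus $\Phi$ is a root system, and $N\le d$.
\end{proof}

\begin{corollary}\label{cor:dynkin}
Assume in addition that $m_{ij}\le0$ for $i\ne j$. Then $M$ is a generalized Cartan matrix whose components are finite or affine. It is finite if and only if the $\Gamma_i$ are independent, and this is the case if some class in $H^2(X)$ is positive on all of them.
\end{corollary}

\begin{proof}
For a $W$-invariant scalar product we have $m_{ij}=2(\Gamma_i,\Gamma_j)/(\Gamma_i,\Gamma_i)$. So $M$ is a symmetrizable generalized Cartan matrix, whose symmetrization is the Gram matrix of the $\Gamma_i$. This is positive semidefinite, and it is definite exactly when the $\Gamma_i$ are independent. Now apply \cite[Ch.~4]{Kac}. Finally, vectors in an open half-space with pairwise nonpositive scalar products are independent.
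\end{proof}

\section{Rational homotopy type of spaces with sphere fibrations}\label{sec:rational}

This section is devoted to the proof of Theorem \ref{thm:top}, so we assume that $H=H^*(X)$ is finite dimensional.

Choose a base of $\Phi$. Each of its elements is a $W$-translate of some $\Gamma_i$. Conjugating $(\alpha_i,s_i,\partial_i)$ by a suitable product of the automorphisms $s_k$, we obtain for each element of the base a triple satisfying \eqref{eq:leibniz}. In this section $(\alpha_j,s_j,\partial_j)$ will denote these triples.

The Cartan matrix of a base is nonsingular. So the span $V\subset H^2(X)$ of the $\alpha_j$ is dual to $E$, and the $s_j$ generate on $V$ the reflection representation of $W$. We identify $S$ with $\Sym V$ and regard $H$ as an $S$-algebra. By \eqref{eq:leibniz},
\begin{equation}\label{eq:module}
\partial_j(fu)=D_j(f)u+s_j(f)\partial_j(u)\qquad(f\in S,\ u\in H).
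\end{equation}

\begin{lemma}\label{lem:filtration}
There is a filtration $0=F_0\subset\dots\subset F_l=H$ by graded $S$-submodules, stable under all $\partial_j$ and $s_j$, with the following property. Up to a shift, each quotient is of the form $S/I$ with $I$ stable under the $D_j$, and $\partial_j,s_j$ induce on it the standard operators $D_j,s_j$.
\end{lemma}

\begin{proof}
Given $F_k\ne H$, choose a homogeneous $u\notin F_k$ of least degree, and set $F_{k+1}=F_k+Su$. Then $\partial_ju\in F_k$, so \eqref{eq:module} gives $\partial_j(fu)\equiv D_j(f)u$ modulo $F_k$. The assertions follow, with $I=\{f: fu\in F_k\}$, because $s_j=1-\alpha_j\partial_j$.
\end{proof}

Thus the braid relations hold on the quotients of the filtration. To lift them we use a form of the Levi decomposition.

\begin{lemma}\label{lem:levi}
Let $\cA$ be a nonnegatively graded differential algebra over $\Q$, finite dimensional in each degree, with $V\subset\cA^2$. Let $\widetilde W$ be a group of automorphisms of $\cA$ that preserves $V$ and induces $W$ on it. Assume that the kernel $U$ of $\widetilde W\to W$ acts unipotently in each degree. Then $W$ acts on $\cA$ in such a way that each $w$ acts as $\widetilde wu$, where $\widetilde w\in\widetilde W$ lifts $w$, and the restriction of $u$ to every $\cA^{\le k}$ lies in the Zariski closure of the image of $U$.
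\end{lemma}

\begin{proof}
For $k\ge2$ let $U_k$ be the group of rational points of this Zariski closure, and let $G_k\subset\GL(\cA^{\le k})$ be the product of $U_k$ and the image of $\widetilde W$. A surjection of unipotent groups over $\Q$ is surjective on rational points. Hence we have a tower of surjections $\dots\to G_3\to G_2\to W$, whose kernels are groups of rational points of unipotent groups. The lower central series of such a kernel has $\Q$-vector spaces as quotients. The second cohomology of $W$ with coefficients in a $\Q$-vector space vanishes, so the identity of $W$ lifts successively through the tower. The resulting linear maps respect the product and the differential, since these are closed conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Assertion (1) is Proposition \ref{prop:finite}.

For (2), let $\widetilde W$ be the group of automorphisms of $H$ generated by the $s_j$. By Lemma \ref{lem:filtration}, the kernel of $\widetilde W\to W$ acts trivially on each $F_{k+1}/F_k$, and so does its Zariski closure. Lemma \ref{lem:levi} provides an action of $W$ on the ring $H$, which preserves the filtration and is the standard one on $V$ and on each quotient $S/I$. Set $A=H^W$. Taking invariants is exact, and $S$ is free over $S^W$. Therefore, by Lemma \ref{lem:ideal} and induction along the filtration, the ring homomorphism
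\begin{equation}\label{eq:borel}
S\otimes_{S^W}H^W\longrightarrow H
\end{equation}
is an isomorphism. The statement on Poincar\'e polynomials follows, since a homogeneous basis of $S$ over $S^W$ gives a basis of $H^*(G/B)$.

For (3), let $\cM$ be the Sullivan minimal model of $X$. It is finite dimensional in each degree, and $\cM^2=H^2(X)$. Completing the square as in Lemma \ref{lem:root}, each of the original fibrations has a relative Sullivan model
$$A_{PL}(X_i)\otimes\Lambda(a,b),\qquad da=0,\quad db=a^2-p,\quad p\in A^4_{PL}(X_i);$$
see \cite[\S15]{FHT}. The involution $a\mapsto-a$ induces the corresponding automorphism of $H$. Consequently each $s_j$ is induced by an automorphism of $\cM$. Let $\widetilde W$ now be the group generated by these lifts.

An automorphism of $\cM$ that is unipotent on cohomology is unipotent in each degree \cite[\S6]{Sul}. So Lemma \ref{lem:levi} gives an action of $W$ on $\cM$. The induced action on $H$ has the properties used above, and \eqref{eq:borel} is an isomorphism for it. Since $S$ is free over $S^W$, this says that
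$$S\otimes_{S^W}\cM^W\longrightarrow\cM$$
is a quasi-isomorphism. Realize $S^W\to\cM^W$ by a map of simply connected rational spaces $Y\to BG_\Q$. By freeness again, $S\otimes_{S^W}\cM^W$ is a model of the homotopy pull-back of $BT_\Q\to BG_\Q$ to $Y$ \cite[\S15]{FHT}.
\end{proof}

\section{Chains of spheres in an FT-system}\label{sec:chains}

Throughout this section $\pi_1,\dots,\pi_n$ is an FT-system on $X$. Two points lie in the same {\it chain class} if they are joined by a finite chain of fibers of the $\pi_i$.

\begin{notation}
We denote by $e_i$ a local frame of $L_i$. Define sheaves of modules of smooth complex vector fields by
$$\cL_1=\sum_jL_j,\qquad\cL_{k+1}=\cL_k+\sum_j[L_j,\cL_k],\qquad\cL=\bigcup_k\cL_k,$$
and let $\cL(x)\subset T_{X,x}\otimes\C$ be the space of values of $\cL$ at $x$. Given a fiber $\Gamma=\pi_i^{-1}(y)$ and a vector field $v$, we regard $\hat v=d\pi_i(v)|_\Gamma$ as a function on $\Gamma$ with values in the fixed vector space $T_{X_i,y}\otimes\C$. If $u$ is tangent to the fibers of $\pi_i$, then
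\begin{equation}\label{eq:hat}
\widehat{[u,v]}=u(\hat v).
\end{equation}
\end{notation}

\subsection{Tangent spaces of chain classes}

\begin{lemma}\label{lem:gauss}
Let $i\ne j$. Then $m_{ji}\le0$, and along every fiber $\Gamma$ of $\pi_i$ the images $d\pi_i(L_j)$ span a space of dimension at most $1-m_{ji}$.
\end{lemma}

\begin{proof}
Locally $[\bar e_i,e_j]=ae_j+b\bar e_i$, so $\bar e_i(\hat e_j)=a\hat e_j$. Thus $L_j|_\Gamma$ has local $\bar\partial$-operators for which $d\pi_i$ is a holomorphic map to the trivial bundle with fiber $T_{X_i,y}\otimes\C$. A partition of unity gives a global one. It makes $L_j|_\Gamma$ a holomorphic line bundle on $\P^1$, of degree $\alpha_j\cdot\Gamma_i=m_{ji}$. Since $\pi_i$ and $\pi_j$ do not have the same fibers, the map $d\pi_i$ is nonzero on $L_j|_\Gamma$ for some $\Gamma$. Hence $m_{ji}\le0$. For every $\Gamma$, its image spans at most $h^0(\cO_{\P^1}(-m_{ji}))=1-m_{ji}$ dimensions.
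\end{proof}

\begin{lemma}\label{lem:constant}
We have $[\ol L_i,\cL_k]\subset\cL_k+\ol L_i$ for all $i$ and $k$. Moreover, $d\pi_i(\cL(x))$ is constant along every fiber of $\pi_i$.
\end{lemma}

\begin{proof}
The first assertion for $k=1$ is \eqref{eq:chev}. For $v\in\cL_k$ write
\begin{equation}\label{eq:jacobi}
[\bar e_i,[e_j,v]]=[[\bar e_i,e_j],v]+[e_j,[\bar e_i,v]].
\end{equation}
By \eqref{eq:chev} and induction, both terms lie in $\cL_k+[L_j,\cL_k]+\ol L_i$.

Let $\Omega$ be a connected open subset of a fiber of $\pi_i$, near which all the frames $e_j$ are defined. Let $x\in\Omega$, and let $\theta$ be a linear form vanishing on $d\pi_i(\cL(x))$. Near $\Omega$ the module $\cL_k$ is generated by finitely many iterated brackets $v_1,\dots,v_p$. By the first assertion and \eqref{eq:hat}, the vector valued function $g=(\theta(\hat v_1),\dots,\theta(\hat v_p))$ satisfies $\bar e_i(g)=Rg$ for a smooth matrix $R$. So $g$ is a holomorphic section for some holomorphic structure on the trivial bundle of rank $p$ over the Riemann surface $\Omega$.

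Both $\ad e_i$ and $\ad\bar e_i$ preserve $\cL+\ol L_i$. By \eqref{eq:hat}, $g$ vanishes to infinite order at $x$, and hence $g=0$. This holds for all $k$ and $\theta$, so $d\pi_i(\cL(x'))\subset d\pi_i(\cL(x))$ for all $x,x'\in\Omega$. The second assertion follows.
\end{proof}

\begin{proposition}\label{prop:orbit}
Every chain class $O$ is an injectively immersed submanifold, with $T_{O,x}\otimes\C=\cL(x)+\ol\cL(x)$ for all $x\in O$. The $\pi_i$ restrict to smooth $S^2$-bundles $O\to O_i$ with the same Cartan matrix $M$.
\end{proposition}

\begin{proof}
The chain classes are the orbits of the family of real vector fields that are vertical for one of the $\pi_i$. Brackets of these fields are tangent to $O$, so $\cL+\ol\cL\subset T_O\otimes\C$. On the other hand, $\cL+\ol\cL$ contains the kernel of $d\pi_i$, and its image under $d\pi_i$ is constant along the fibers, by Lemma \ref{lem:constant}. It is therefore invariant under vertical flows, and Theorem \ref{thm:orbit} gives the opposite inclusion.

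In a local trivialization $U\times S^2$ of $\pi_i$, the class $O$ is a product $O'\times S^2$, where $O'$ is a fiber of the submersion $O\cap(U\times S^2)\to S^2$. The manifolds $O'$ give the smooth structure of $O_i=\pi_i(O)$. The fibers and their tangent bundles are unchanged, and hence so is $M$.
\end{proof}

\subsection{Chain classes with a complex structure}

We will use Bott--Samelson varieties, as in \cite{MOSW,OSWW}.

\begin{construction}\label{con:bs}
Let $O$ be a complex manifold with holomorphic smooth $\P^1$-fibrations $\pi_i$. For $x\in O$ and a word $w=(i_1,\dots,i_k)$ set
$$Z_w(x)=\{(x_0,\dots,x_k)\in O^{k+1}\,|\,x_0=x,\ \pi_{i_l}(x_{l-1})=\pi_{i_l}(x_l)\text{ for all }l\},$$
and let $f_w:Z_w(x)\to O$ be the last projection. The manifold $Z_w(x)$ is a tower of $\P^1$-bundles with sections. So it is projective, and $H^1(Z_w(x),\cO)=0$. Its second homology is spanned by the fibers of the successive bundles, embedded by the sections, and $f_w$ maps these to fibers of the $\pi_i$.
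\end{construction}

\begin{proposition}\label{prop:complex}
Let $O$ be a chain class such that $\cL(x)\cap\ol\cL(x)=0$ for all $x\in O$. Then $M$ is the Cartan matrix of a semisimple group $G$. Moreover, $\cL$ defines a complex structure on $O$ for which $O\cong G/B$, and the $\pi_i$ are the elementary contractions.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:orbit}, $T_O\otimes\C=\cL\oplus\ol\cL$. As $\cL$ is closed under brackets, the Newlander--Nirenberg theorem makes $O$ a complex manifold, say of dimension $m$. By Lemma \ref{lem:constant} the structure descends to $O_i$, where it is again integrable, and $\pi_i$ is holomorphic.

The manifold $O$ is the union of the countably many compact analytic subsets $f_w(Z_w(x))$, with $x$ fixed. By Baire's theorem some $f_w$ is surjective. Hence $O$ is compact. Moreover $H^1(O,\cO)=0$: by the trace map it is a summand of $H^1(O,f_{w*}\cO)$, which injects into $H^1(Z_w(x),\cO)$. In particular, line bundles on $O$ are determined by their integral first Chern classes.

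We now show that $O$ is projective. For a word $w=(i_1,\dots,i_{m-1})$ consider the effective, possibly zero, divisor $\Delta_w(x)=f_{w*}[Z_w(x)]$. By base change its integral class is $\partial_{i_{m-1}}\cdots\partial_{i_1}[\mathrm{pt}]$, where $\partial_i=\pi_i^*\pi_{i*}$. So its linear equivalence class $\Delta_w$ does not depend on $x$. If $y\in\Delta_w(x)$, then $x$ lies in the image of $Z_{w'}(y)$, where $w'$ is the reversed word. This image is a proper subset of $O$, so $\Delta_w$ is base point free.

An irreducible subvariety $C\subsetneq O$ cannot be a union of fibers of $\pi_i$ for every $i$. For a suitable $i$, therefore, $\pi_i^{-1}(\pi_i(C))$ is irreducible of dimension $\dim C+1$, and $\partial_i[C]$ is a positive multiple of its class. Starting from a curve $C$ and repeating this step, we find a word $w=(i_1,\dots,i_{m-1})$ such that $\partial_{i_1}\cdots\partial_{i_{m-1}}[C]$ is a positive multiple of $[O]$. The $\partial_i$ are self-adjoint for the Poincar\'e pairing, so $\Delta_w\cdot C>0$. The sum of all the $\Delta_w$ thus defines a morphism to a projective space which contracts no curve. Every subvariety of $O$ of positive dimension contains a curve, being the image of a projective variety. So the morphism is finite, and $O$ is projective.

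An ample class is positive on all the $\Gamma_i$. By Lemma \ref{lem:gauss} and Corollary \ref{cor:dynkin}, applied to $O$, the matrix $M$ is finite and the $\Gamma_i$ are independent in $H_2(O)$. They span the space of curve classes, since some $f_w$ is surjective. Hence $O$ has Picard number $n$. Each $O_i$ is projective, because it maps holomorphically and injectively to the Hilbert scheme of $O$. So $\pi_i$ is the contraction of an extremal ray, and $K_O\cdot\Gamma_i=-2$. We conclude by Theorem \ref{thm:osw}.
\end{proof}

\section{Homogeneity of FT-systems with finite Dynkin diagram}\label{sec:homog}

\subsection{The differentiable case}

The main step is to verify the hypothesis of Proposition \ref{prop:complex}.

\begin{proposition}\label{prop:transverse}
If an FT-system has a finite Dynkin diagram, then $\cL(x)\cap\ol\cL(x)=0$ for all $x\in X$.
\end{proposition}

\begin{proof}
Let $\fn$ and $N$ be associated with $M$ as in Section \ref{ssec:lie}. Fix a chain class $O$, and restrict all vector fields to it. Proposition \ref{prop:finite}, applied to $O$, gives
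\begin{equation}\label{eq:lower}
\dim_\R O\ge2N.
\end{equation}
By Proposition \ref{prop:orbit} it is then enough to prove that $\dim\cL(x)\le N$ for all $x\in O$. By lower semicontinuity, it suffices to do so on a dense subset.

Set $\cT_k=\cL_k+\ol\cL_k$. Lemma \ref{lem:constant} gives $\cT_{k+1}=\cT_k+[\cT_1,\cT_k]$. For each pair $i\ne j$ we write, omitting the pair from the notation,
$$b=1-m_{ji},\qquad v_r=(\ad e_i)^re_j,\qquad \cK_r=\langle e_i,v_0,\dots,v_r\rangle\quad(r\ge-1),$$
the span being taken over smooth functions. We work on a dense open subset of $O$ where all the modules $\cT_k$, $\cL_k$ and $\cK_r+\ol L_i$ have locally constant rank. It exists because the ranks are bounded and lower semicontinuous, and each chain of modules is stationary once two consecutive terms agree.

\smallskip
\noindent{\it Step 1: the Serre relations hold modulo $\ol L_i$.}
By \eqref{eq:hat} and Lemma \ref{lem:gauss}, along a fiber of $\pi_i$ all the $\hat v_r$ take values in one space of dimension at most $b$. So $\cK_r+\ol L_i=\cK_{r-1}+\ol L_i$ for some $0\le r\le b$. This module is then stable under $\ad e_i$, and we can write
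\begin{equation}\label{eq:almost}
v_b=v+c\,\bar e_i,\qquad v\in\cK_{b-1},
\end{equation}
with $c$ a smooth function.

\smallskip
\noindent{\it Step 2: the symbol algebra is $\fn\oplus\fn$.}
The bracket of vector fields makes $\fm=\bigoplus_k\cT_k(x)/\cT_{k-1}(x)$ a graded complex Lie algebra, of dimension $\dim_\R O$. It is generated by the classes of the $e_i$ and $\bar e_i$. By \eqref{eq:chev}, the former commute with the latter. The field $v_b$ is a bracket of length $b+1$, and it lies in $\cT_b$ by \eqref{eq:almost}. So the $e_i$ satisfy \eqref{eq:serre} in $\fm$, and by conjugation so do the $\bar e_i$. Hence $\fm$ is a quotient of $\fn\oplus\fn$, and \eqref{eq:lower} forces $\fm=\fn\oplus\fn$.

\smallskip
\noindent{\it Step 3: the function $c$ vanishes.}
Suppose first that $m_{ji}=0$, so that $m_{ij}=0$ and $b=1$. Applying \eqref{eq:almost} to the pairs $(i,j)$ and $(j,i)$, we see that $[e_i,e_j]$ lies in both $L_i+L_j+\ol L_i$ and $L_i+L_j+\ol L_j$. By Step 2 the fields $e_i,e_j,\bar e_i,\bar e_j$ are independent, so $c=0$.

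Suppose now that $m_{ji}<0$. We have $\cK_0=L_i+L_j$ and $\cK_{r+1}=\cK_r+[L_i,\cK_r]$. The induction based on \eqref{eq:jacobi}, with $i$ and $j$ exchanged, gives $[\ol L_j,\cK_r]\subset\cK_r+\ol L_j$ for all $r\ge0$. Applying this to $c\,\bar e_i=v_b-v\in\cK_b$, and using $\cK_b\subset\cK_{b-1}+\ol L_i$, we obtain
$$c\,[\bar e_j,\bar e_i]\in\cK_{b-1}+\ol L_i+\ol L_j.$$
The classes of $e_i,v_0,\dots,v_{b-1}$ in $\fm$ are nonzero vectors of distinct root spaces of the first copy of $\fn$. The same is true of $\bar e_i,\bar e_j,[\bar e_j,\bar e_i]$ in the second copy. So all these fields are independent, and again $c=0$.

\smallskip
We have shown that $v_b\in\cK_{b-1}\subset\cL_b$. Therefore the graded Lie algebra $\bigoplus_k\cL_k(x)/\cL_{k-1}(x)$, which is generated by the $e_i$, satisfies \eqref{eq:serre}. It is a quotient of $\fn$, and $\dim\cL(x)\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
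The first assertion and the equivalence of (a) and (b) follow from Lemma \ref{lem:gauss} and Corollary \ref{cor:dynkin}. Clearly (c) implies (b).

Assume (b). By Propositions \ref{prop:transverse} and \ref{prop:complex}, every chain class is biholomorphic to $G/B$, where $G$ is the adjoint group with Cartan matrix $M$. So $\cL$ has constant rank on $X$, and the chain classes are the leaves of the smooth foliation defined by $\cL\oplus\ol\cL$. They are compact and simply connected. By Reeb's stability theorem they are the fibers of a smooth bundle $q:X\to Y$.

The subbundle $\cL$ makes $q$ a differentiable family of compact complex manifolds. Since $H^1(G/B,T_{G/B})=0$, this family is locally trivial \cite[Ch.~4]{Ko}. Choose local trivializations identifying each $\pi_i$ with the $i$-th contraction of $G/B$. The transition functions preserve every extremal ray, so they take values in $G$. This proves (c).

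For the converse, take a local trivialization of a $G/B$-bundle and frames $e_i$ coming from holomorphic frames on $G/B$. Then $[\bar e_i,e_j]=0$, and \eqref{eq:chev} follows.
\end{proof}

\subsection{The almost complex case}

\begin{lemma}\label{lem:ac}
Under the hypotheses of Theorem \ref{thm:ac}, the $\pi_i$ form an FT-system, and $\cL\subset T^{1,0}$, where $T^{1,0}$ is the bundle of vectors of type $(1,0)$ on $X$.
\end{lemma}

\begin{proof}
The bundle $T^{1,0}+\ol L_i$ is the inverse image of $T^{1,0}_{X_i}$ under $d\pi_i$. By \eqref{eq:hat},
\begin{equation}\label{eq:proj}
[L_i+\ol L_i,T^{1,0}]\subset T^{1,0}+\ol L_i.
\end{equation}
Together with the conjugate relation for $j$, this gives
$$[\ol L_i,L_j]\subset(T^{1,0}+\ol L_i)\cap(T^{0,1}+L_j)=\ol L_i+L_j.$$

By \eqref{eq:proj}, the $(0,1)$-part of the bracket defines a tensor $\nu_i:L_i\otimes T^{1,0}\to\ol L_i$. We claim that $[L_i,L_j]\subset L_i+L_j$ for all $j$ on the open set $U_i$ where $\nu_i\ne0$. Near a point of $U_i$, choose $v\in T^{1,0}$ with $\nu_i(e_i,v)=c\,\bar e_i$ and $c$ nowhere zero. Consider the identity
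$$[\bar e_j,[e_i,v]]=[[\bar e_j,e_i],v]+[e_i,[\bar e_j,v]]$$
modulo $T^{1,0}+\ol L_i+\ol L_j$. By \eqref{eq:chev} and \eqref{eq:proj}, the right hand side vanishes and the left hand side is $c[\bar e_j,\bar e_i]$. Hence the $(0,1)$-part of $[\bar e_j,\bar e_i]$ lies in $\ol L_i+\ol L_j$. Its $(1,0)$-part lies in $L_i\cap L_j$, by the conjugate of \eqref{eq:proj}, so it vanishes where $L_i\ne L_j$. It also vanishes on the interior of the locus where $L_i=L_j$, and therefore everywhere. The claim follows by conjugation.

On $U_i$, then, $\ad e_i$ preserves $\cL_1$, and by the Jacobi identity it preserves every $\cL_k$. Suppose that $\cL_k\subset T^{1,0}$, which holds for $k=1$. The tensor $\nu_i$ vanishes on $L_i\otimes\cL_k$ over $U_i$ by what we have just seen, and it is zero outside $U_i$. Hence $\cL_{k+1}\subset T^{1,0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
By Lemma \ref{lem:ac}, Proposition \ref{prop:complex} applies to every chain class, and the complex structure defined there by $\cL$ is the one induced from $X$. In particular the Dynkin diagram is finite, and Theorem \ref{thm:smooth} provides the bundle $q:X\to Y$. The map $q$ factors through each of the pseudoholomorphic maps $\pi_i$. So $dq(T^{1,0})$ is constant along their fibers, and hence along the fibers of $q$. It defines an almost complex structure on $Y$ for which $q$ is pseudoholomorphic.
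\end{proof}

\section{Examples}\label{sec:examples}

\subsection{FT-systems with affine Dynkin diagram}

Let $K$ be a compact connected simple group of rank $r\ge2$, with maximal torus $T$ and complexified Lie algebra $\fg$. Let $e_1,\dots,e_r$ be root vectors for the simple roots, and $e_0$ one for the lowest root. Each $e_i$ defines a line bundle $L_i$ on $K/T$. It is tangent to the fibers of the $S^2$-bundle $K/T\to K/K_i$, where $K_i$ is generated by $T$ and the corresponding subgroup of rank one. The difference of two of these $r+1$ roots is never a root, so $[\bar e_i,e_j]=0$ for $i\neq j$. This is an FT-system whose diagram is the extended Dynkin diagram of $K$.

Now replace $K$ by $K\times K$, with $T$ embedded diagonally, and use the vectors $(e_i,e_i)$ for $i\ge1$ and $(e_0,-e_0)$. We obtain an FT-system on $(K\times K)/T$ with the same diagram. These vectors and their conjugates generate $\fg\oplus\fg$, so there is a single chain class. Its Euler characteristic is zero, so it is not a flag manifold. Thus, without condition (a) of Theorem \ref{thm:smooth}, the chain classes need not be flag manifolds.

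\subsection{A manifold of exotic homotopy type}

Our construction starts from the rank two bundle on $\P^3$ with trivial Chern classes studied by Atiyah and Rees \cite{AR}. Kuroki and Suh \cite{KS} used such bundles to produce different manifolds with the same cohomology ring. The additional point here is that, after stabilization, its pull-back to the flag manifold also comes from the dual space $\P^{3\vee}$.

Let $F$ be the manifold of complete flags $V_1\subset V_2\subset V_3\subset V_4=\C^4$. Set $x_i=c_1(V_i/V_{i-1})$, and let $p_i:F\to F_i$ be the contraction forgetting $V_i$, $i=1,2,3$. The projections $q:F\to\P^3$ and $q':F\to\P^{3\vee}$ factor through the point-hyperplane incidence variety $Y$, of real dimension $10$. The groups $\pi_6(B\Sp(k))$, $k\geq1$, are all isomorphic to $\Z/2$ by stabilization. Let $P$ and $P'$ be the principal $\Sp(2)$-bundles on $F$ obtained from the nontrivial bundle on $S^6$ by pulling back along maps of degree one $\P^3\to S^6$ and $\P^{3\vee}\to S^6$, and then along $q$ and $q'$.

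\begin{lemma}\label{lem:bundle}
The bundle $P$ is nontrivial and isomorphic to $P'$. In particular it is a pull-back under each of $p_1,p_2,p_3$.
\end{lemma}

\begin{proof}
For a connected finite complex $Z$ with only even cells, consider the Atiyah--Hirzebruch spectral sequence of $[Z,B\Sp]=\widetilde{KO}{}^4(Z)$. The only differential that can reach $E_2^{6,-2}=H^6(Z;\Z/2)$ is $d_2=\Sq^2$, from $E_2^{4,-1}=H^4(Z;\Z/2)$. So a class of filtration at least $6$ has a leading term in $H^6(Z;\Z/2)/\Sq^2H^4(Z;\Z/2)$. The stable classes of our two bundles, on $Y$ or on $F$, are $2$-torsion, with leading terms $x_1^3$ and $x_4^3$.

On $Y$ the vanishing of $c_3(V_3/V_1)$ gives, modulo $2$,
$$x_1^3+x_4^3=x_1^2x_4+x_1x_4^2=\Sq^2(x_1x_4).$$
Hence the difference of the two classes has filtration at least $8$. This part of $\widetilde{KO}{}^4(Y)$ embeds in the torsion free group $E_2^{8,-4}=H^8(Y;\Z)$, because $E_2^{10,-6}=0$ and the differentials are torsion. So the difference is zero. As $\Sp/\Sp(2)$ is $10$-connected, the two $\Sp(2)$-bundles on $Y$ are isomorphic, and $P\cong P'$. Since $q$ factors through $p_2$ and $p_3$, and $q'$ through $p_1$, the last assertion follows.

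The group $H^4(F;\Z/2)$ is spanned by the monomials $x_ix_j$. By symmetry, its image under $\Sq^2$ is spanned by the classes $x_i^3+x_j^3$. If $P$ were trivial, we would thus have a relation $\sum_{i\in I}x_i^3=0$ with $|I|$ equal to $1$ or $3$. By symmetry it would hold for all subsets of that size. In the second case we add the relations for the three triples containing $1$. In both cases we get $x_1^3=0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exotic}]
Let $T\subset\Sp(2)$ be a maximal torus, and set $X=P/T$. This is a bundle over $F$ whose fiber is the complete flag manifold $F'$ of type $C_2$, so it has two $S^2$-bundle structures $\pi_4,\pi_5$ over $F$. For $i\le3$ write $P\cong p_i^*P_i$, by Lemma \ref{lem:bundle}. The base change of $p_i$ is then a smooth $S^2$-bundle $\pi_i:X\to P_i/T$. The classes $\alpha_1,\alpha_2,\alpha_3$ are pulled back from $F$, and $\alpha_4,\alpha_5$ are pulled back from each $P_i/T$. Hence the Dynkin diagram is $A_3\sqcup C_2$.

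The bundle $P$ is induced from an $\Sp(1)$-bundle on $\P^3$, that is, from a complex vector bundle $\cE$ of rank two with $c_1(\cE)=0$. By \cite{AR}, every topological bundle of rank two on $\P^3$ has an algebraic structure. So $X$ is diffeomorphic to the projective manifold of isotropic flags in the symplectic bundle $q^*(\cE\oplus\cO^{\oplus2})$, and $\pi_2,\dots,\pi_5$ can be taken to be algebraic.

The characteristic classes of $P$ in degrees $4$ and $8$ come from $S^6$, so they vanish. Hence
$$H^*(X;\Z)=H^*(F;\Z)[y_1,y_2]/(y_1^2+y_2^2,\ y_1^2y_2^2)\cong H^*(F\times F';\Z),$$
where $y_1,y_2$ are the Chern classes of the $T$-bundle $P\to X$.

Suppose that $h:F\times F'\to X$ is a homotopy equivalence. On both sides the kernel of $\Sym^2H^2\to H^4$ is spanned by $\sum x_i^2$, of rank three, and $y_1^2+y_2^2$, of rank two. Its elements proportional to neither have rank five. So $h^*$ preserves the lattice spanned by the $x_i$ and the lattice spanned by the $y_j$. Let $\sigma:F\to X$ be the restriction of $h$ to $F\times\{\mathrm{pt}\}$, and let $\varphi:F\to F$ be its composition with the projection. Then $\varphi^*$ is bijective on $H^2(F;\Z)$, which generates $H^*(F;\Z)$. As $F$ is simply connected, $\varphi$ is a homotopy equivalence. But $\sigma$ reduces $\varphi^*P$ to a $T$-bundle with Chern classes $\sigma^*y_j=0$. So $\varphi^*P$, and with it $P$, is trivial. This contradicts Lemma \ref{lem:bundle}.
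\end{proof}

\end{document}
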